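# Minimal matrix product operators for the local conserved quantities of integrable chains, with closed forms for the Hubbard and open XYZ chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Fukai and Yamada recently wrote every local conserved quantity $Q_k$ of the periodic spin-1/2 XYZ chain as a matrix product operator (MPO). We extend their theorem to every spin or fermion chain with a regular Lax operator, whether or not its R-matrix has difference form. For local dimension $d$ the bond dimension is $(d^2-1)(k-1)+2$, and we prove that this is minimal for spin chains whose interaction has full rank. For the Hubbard model, where general coefficients were known only recursively, we obtain a closed form: each coefficient is a single sum of products of two binomial coefficients. The minimal bond dimension is then exactly $14k-40$ for $k\ge5$. Finally, we give to all orders the boundary terms that make the even $Q_k$ of the XYZ chain conserved on an open chain with arbitrary boundary fields.

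## 1 Introduction

An integrable chain has an infinite family of commuting local conserved quantities $Q_2,Q_3,\dots$, generated by the logarithm of a transfer matrix [1–3]. Expanding this logarithm produces many nonlocal terms that cancel only in the final sum. Explicit formulas have therefore been found one model at a time.

Formulas for all orders exist for the periodic XXX and $\mathrm{SU}(N)$ chains [4], the XYZ chain [5] and the Temperley–Lieb models [6]. For the Hubbard model, Fukai found the operator basis and a recursion for the coefficients [7], and proved completeness [8]. For open chains, Grabowski and Mathieu obtained all orders for the XY model but only the lowest orders for the XXX model [9].

MPOs make such formulas compact. Following their work on the isotropic case [10], Fukai and Yamada represented each $Q_k$ of the periodic XYZ chain by a tensor of size $3k-2$ over the dual numbers, and related it to a product of two eight-vertex transfer matrices [11]. Other conserved MPOs for this chain appear in Refs. [12, 13]. That of Ref. [12] allows boundary fields, but its expansion contains powers of the Hamiltonian that must still be subtracted. Most recently, Zhou and Yu treated the spin-1 Takhtajan–Babujian chain through $Q_5$, including exact MPO dimensions at those orders [14].

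Ref. [11] asks whether other R-matrices yield such MPOs, and whether they lead to a closed form for the Hubbard model. We answer both questions, and also treat minimality and boundaries.

- Theorem 1 gives the MPO for every regular Lax operator. The tensor of Ref. [11] is a special case.
- Theorem 2 proves that it is minimal at every order when the interaction has full rank.
- Theorems 3 and 4 give the Hubbard quantities in closed form, together with their exact minimal bond dimension.
- Theorem 5 gives the local conserved quantities of the open XYZ chain with arbitrary boundary fields.

The method builds on several earlier ideas. Pairing a Lax operator with its inverse underlies the quasilocal charges of Ref. [15] and the charge densities of Ref. [16]. Conjugation by a staircase of eight-vertex gates appears in Ref. [12], and rank arguments for MPO dimensions appear in Refs. [14, 17]. The dual-number format is taken from Ref. [11]. We also use Shastry's Lax operator [18], Sklyanin's double-row construction [19] in a half-line form similar to that of Ref. [20], and the known elliptic K-matrix [21].

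Section 2 fixes the setting, and Section 3 gives the general MPO and its minimality. Sections 4 and 5 treat the Hubbard model and the open XYZ chain. Section 6 concludes. All proofs are in the appendices.

## 2 Local conserved quantities from a regular Lax operator

Each site carries a space $V$ of dimension $d$. For fermions, $V$ is $\mathbb Z_2$-graded. Odd operators on different sites then anticommute, the permutation $P$ is graded, and the auxiliary trace $\mathrm{Tr}_a$ is a supertrace [22].

Let $e_\alpha$, $1\le\alpha\le d^2-1$, be a basis of the one-site operators with vanishing ordinary trace, each of definite parity. A *string* is an ordered product of operators $I$ and $e_\alpha$ on consecutive sites. We write $[x^m]F$ or $F^{(m)}$ for the coefficient of $x^m$ in a series $F$.

A *gate* is an even two-site formal power series $g(x)=I+xh+O(x^2)$. It defines a regular Lax operator and a transfer matrix on a ring of $L$ sites:

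$$
R_{aj}=P_{aj}\,g_{aj}(x),\qquad t(x)=\mathrm{Tr}_a\,[R_{aL}\cdots R_{a1}].
$$

The gate is *integrable* if some invertible even $\check R(x,y)$ satisfies

$$
\check R_{23}\,g_{12}(x)\,g_{23}(y)=g_{12}(y)\,g_{23}(x)\,\check R_{12}. \tag{1}
$$

This is the RLL relation in braid form, and it implies $[t(x),t(y)]=0$ [2, 22].

Since $t(0)$ is the shift operator, $t(x)$ is invertible. Given a scalar series $\varrho(x)$ with $\varrho(0)\ne0$, define traceless operators $Q_k$ by

$$
\varrho(x)\,x\,t'(x)\,t(x)^{-1}=\text{scalar}+\sum_{k\ge2}x^{k-1}Q_k . \tag{2}
$$

For an integrable gate they commute, and $Q_2$ is the Hamiltonian up to normalization and a constant. The choice of $\varrho$ is the usual freedom to add lower-order conserved quantities to $Q_k$.

## 3 MPO representation for a general chain

### 3.1 Building blocks of the MPO

Collect the $e_\alpha$ into a column $\boldsymbol e$. Expanding in the operators on the second site defines

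$$
\begin{aligned}
\varrho\,x\,g_{12}'\,g_{12}^{-1}&=\text{scalar}+w_1+\boldsymbol l_1\boldsymbol e_2,\\
g_{12}\,\boldsymbol e_1\,g_{12}^{-1}&=\boldsymbol r_1+\boldsymbol M_1\boldsymbol e_2 .
\end{aligned}\tag{3}
$$

Here $w$ is a traceless one-site operator. The row $\boldsymbol l$, the column $\boldsymbol r$ and the square matrix $\boldsymbol M$ have one-site operators as entries. The entries of $\boldsymbol r$ are traceless, and $w$, $\boldsymbol l$ and $\boldsymbol M$ are $O(x)$.

We may rescale each $e_\alpha$ by an invertible scalar series, since this leaves the products $\boldsymbol l\boldsymbol M\cdots\boldsymbol M\boldsymbol r$ unchanged.

### 3.2 Explicit expression of the MPO

Let $\epsilon^2=0$. The local tensor $\Gamma_k$ has a one-dimensional block labelled $0$ and blocks $m=1,\dots,k-1$ of dimension $d^2-1$. Its nonzero blocks are

$$
\begin{aligned}
(\Gamma_k)_{0,0}&=I+\epsilon\,w^{(k-1)}, &(\Gamma_k)_{0,m}&=\boldsymbol l^{(m)},\\
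(\Gamma_k)_{m,0}&=\epsilon\,\boldsymbol r^{(k-1-m)}, &(\Gamma_k)_{m,m'}&=\boldsymbol M^{(m'-m)}\quad(m<m').
\end{aligned}\tag{4}
$$

For fermions, the auxiliary index $(\alpha,m)$ has the parity of $e_\alpha$.

**Theorem 1.** *For every gate and all $2\le k\le L$,*

$$
Q_k=[x^{k-1}]\sum_{j}\Big(w_j+\sum_{m=1}^{k-1}\boldsymbol l_j\boldsymbol M_{j+1}\cdots\boldsymbol M_{j+m-1}\boldsymbol r_{j+m}\Big), \tag{5}
$$

*and* $\mathrm{Tr}_a[\Gamma_k^1\Gamma_k^2\cdots\Gamma_k^L]=I+\epsilon Q_k$.

Appendix A contains the proof. The construction requires only the two-site computation (3).

### 3.3 Minimal bond dimension

Equation (5) also defines $Q_k$ on the infinite line. Let $Q_k^{[1,L]}$ be its part consisting of strings inside $[1,L]$. Splitting the index $0$ of $\Gamma_k$ into an initial and a final state removes $\epsilon$. The result is an ordinary MPO of bond dimension $(d^2-1)(k-1)+2$, which produces $Q_k^{[1,L]}$ up to terms at the ends.

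To formulate minimality, take any operator that equals $Q_k^{[1,L]}$ up to terms on the first $k$ or the last $k$ sites. Choose a bond with at least $2k$ sites on each side. Let $D_k$ be the smallest dimension of this bond in any ordinary MPO for the operator, with site-dependent tensors allowed. Equivalently, $D_k$ is the operator Schmidt rank across the bond.

For ungraded $V$, write $h=h_0\otimes I+\sum_\beta j_\beta\otimes e_\beta$. We say that $h$ has *full rank* if $I$ and the $j_\beta$ form a basis of $\mathrm{End}\,V$.

**Theorem 2.** *If $h$ has full rank, then for every $k\ge2$ and every choice of $\varrho$,*

$$
D_k=(d^2-1)(k-1)+2 .
$$

Appendix B contains the proof. In particular, adding lower-order conserved quantities never reduces the bond dimension.

The $\mathrm{SU}(N)$ permutation chain has full rank. So does the spin-1 Takhtajan–Babujian chain: its density is $2\,\boldsymbol S_1\cdot\boldsymbol S_2-P_{12}-I$, whose coupling matrix in a Gell-Mann basis has eigenvalues $3/2$ and $-1/2$. For that chain, $D_k=8k-6$ at every order. The value $D_4=26$ agrees with the peak fixed-length bond dimension reported in Ref. [14], which mainly studies a more restrictive class of MPOs.

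### 3.4 The periodic XYZ chain

Here and in Section 5, $\{\alpha,\beta,\gamma\}=\{X,Y,Z\}$ and $\sigma^0=I$. Take

$$
g(u)=\exp\Big(\frac{\mathrm i}{2}\sum_\alpha\varphi_\alpha\,\sigma^\alpha\otimes\sigma^\alpha\Big),\qquad \sin\varphi_\alpha=uJ_\alpha , \tag{6}
$$

and set

$$
c_\alpha=\sqrt{1-u^2J_\alpha^2},\qquad f_\alpha=c_\alpha^{-2},\qquad s=u\,c_Xc_Yc_Z .
$$

This is Baxter's R-matrix in braid form (Appendix E.1).

The gate commutes with $\sigma^\mu\otimes\sigma^\mu$. If $p=\sigma^\mu\otimes\sigma^\nu$ with $\sigma^\mu\sigma^\nu\propto\sigma^\alpha$, then $p$ anticommutes with exactly two terms of the exponent, so

$$
g\,p\,g^{-1}=(c_\beta+\mathrm iuJ_\beta\,\sigma^\beta\otimes\sigma^\beta)(c_\gamma+\mathrm iuJ_\gamma\,\sigma^\gamma\otimes\sigma^\gamma)\,p. \tag{7}
$$

Choose $x=s$ and $e_\alpha=\sigma^\alpha/(c_\beta c_\gamma)$, and fix $\varrho$ by $\varrho\,s\partial_s=-2\mathrm i\,u\partial_u$. Equations (3) and (7) give $w=0$ and

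$$
l_\alpha=sf_\alpha J_\alpha\sigma^\alpha,\quad r_\alpha=\sigma^\alpha,\quad M_{\alpha\alpha}=u^2J_\beta J_\gamma I,\quad M_{\alpha\beta}=\varepsilon_{\alpha\beta\gamma}\,sf_\beta J_\beta\,\sigma^\gamma . \tag{8}
$$

These are the blocks of Ref. [11], where $u^2$ is called $\omega$. Theorem 1 thus reproduces the tensor and the normalization of $Q_k$ found there. Theorem 2 adds the following.

**Corollary 1.** *If $J_XJ_YJ_Z\ne0$, then $D_k=3k-1$. The MPO of Ref. [11], written as an ordinary MPO, is minimal.*

## 4 Local conserved quantities of the Hubbard model

### 4.1 Majorana doubling products

Introduce Majorana operators $\gamma_j^1,\dots,\gamma_j^4$, each squaring to $1$, by

$$
c_{j\uparrow}=\tfrac12(-\mathrm i)^j(\gamma_j^1+\mathrm i\gamma_j^2),\qquad c_{j\downarrow}=\tfrac12(-\mathrm i)^j(\gamma_j^4+\mathrm i\gamma_j^3).
$$

Put $T_j^a=\mathrm i\gamma_j^a\gamma_{j+1}^a$, $T_j=\sum_aT_j^a$ and $\Omega_j=\gamma_j^1\gamma_j^2\gamma_j^3\gamma_j^4$. The Hamiltonian is

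$$
H=-2\sum_{j,\sigma}(c_{j\sigma}^\dagger c_{j+1,\sigma}+\text{h.c.})+4U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)=\sum_j(T_j+U\Omega_j).
$$

We take the $\gamma_j^a$ periodic. This is the periodic Hubbard chain when $4$ divides $L$, and a twisted one otherwise.

For $B\subseteq\{1,2,3,4\}$, let $\gamma^B$ be the product of the $\gamma^a$ with $a\in B$, in increasing order. A *word* $\boldsymbol B$ consists of nonempty proper subsets $B_1,\dots,B_\ell$, with $\ell\ge0$, and marks $\chi_0,\dots,\chi_\ell\in\{0,1\}$. Setting $B_0=B_{\ell+1}=\emptyset$, we require:

1. $\chi_0=1$ or $|B_1|=1$.
2. If $i\ge1$ and $\chi_i=0$, then $B_{i+1}\subseteq B_i$.
3. If $i\ge1$ and $\chi_i=1$, then $|B_i|$ is odd and $B_{i+1}\cap B_i=\emptyset$.

In analogy with the doubling products of Ref. [5], define

$$
\overline{\boldsymbol B}=\sum_j\ \prod_{i=0}^{\ell}\Big(\Omega^{\chi_i}\,\gamma^{B_i}\,(\gamma^{B_{i+1}})^{-1}\Big)_{j+i},
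$$

with $i$ increasing from left to right. To each word we attach the integers

$$
\begin{aligned}
N&=\textstyle\sum_i|B_i|, & q&=1-\chi_0+\#\{i\ge1:\chi_i=0,\ |B_i|\text{ odd}\},\\
p&=\textstyle\sum_i\chi_i, & q'&=1-\chi_0-2\,\#\{i\ge1:\chi_i=1,\ |B_i|=3\}.
\end{aligned}
$$

### 4.2 Closed form of the coefficients

**Theorem 3.** *For $2\le k\le L$, the operators*

$$
Q_k=\sum_{n\ge0}\ \sum_{\boldsymbol B:\ N+p=k-1-2n}(-1)^{1-\chi_0}(-\mathrm i)^N\,U^p\,F_n^{(q,q')}\ \overline{\boldsymbol B}, \tag{9}
$$

*where, with generalized binomial coefficients,*

$$
F_n^{(q,q')}=\sum_{m=0}^n\binom{q/2}{m}\binom{q'-2m}{n-m}U^{2m}, \tag{10}
$$

*commute with one another, and $Q_2=H$. They are the quantities (2) for Shastry's Lax operator.*

Appendix C contains the proof. The next two members are

$$
Q_3=\sum_j\Big[\sum_a\gamma_j^a\gamma_{j+2}^a+U(\Omega_{j+1}-\Omega_j)T_j\Big],
$$

$$
\begin{aligned}
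Q_4=\sum_j\Big[&-\mathrm i\sum_a\gamma_j^a\gamma_{j+3}^a+(1+U^2-U^2\Omega_j\Omega_{j+1})T_j+U(\Omega_{j+2}-\Omega_j)\sum_a\gamma_j^a\gamma_{j+2}^a\\
&-U\Omega_{j+1}\sum_{a\ne b}T_j^aT_{j+1}^b+U\Omega_j\sum_{a<b}T_j^aT_j^b\Big].
\end{aligned}
$$

The longest terms of $Q_k$ are proportional to $\gamma_j^a\gamma_{j+k-1}^a$. Fukai proved that, for $U\ne0$ and $2\le k<\lfloor L/2\rfloor$, a $k$-site conserved quantity of the periodic chain is unique up to normalization and shorter conserved quantities [8]. In that range, Eq. (9) and the one-site symmetry generators therefore span all local conserved quantities. Our basis is related to that of Ref. [7] by a triangular transformation.

### 4.3 MPO and its minimal bond dimension

Equation (9) comes from blocks indexed by the 14 nonempty proper subsets of $\{1,2,3,4\}$. Set

$$
C=\sqrt{1+\frac{U^2x^2}{(1+x^2)^2}},\qquad S_1=Ux,\qquad S_2=0,\qquad S_3=\frac{Ux}{(1+x^2)^2}.
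$$

The blocks are $w=Ux\,\Omega$, $r_B=M_{B\emptyset}$, and

$$
\begin{aligned}
l_B&=(-\mathrm ix)^{|B|}\big[Ux\,\Omega-\delta_{|B|,1}(1+x^2)C\big](\gamma^B)^{-1},\\
M_{BB'}&=(-\mathrm ix)^{|B'|}\big[\mathbb 1_{B'\subseteq B}\,C^{\,|B|\bmod2}+\mathbb 1_{B'\cap B=\emptyset}\,S_{|B|}\,\Omega\big]\gamma^B(\gamma^{B'})^{-1}.
\end{aligned}\tag{11}
$$

The hopping term couples only four of the fifteen traceless operators, so Theorem 2 does not apply. The minimal dimension can nevertheless be found exactly.

**Theorem 4.** *Let $U\ne0$ and $(m)_+=\max(m,0)$. For every $k\ge2$ and every choice of $\varrho$,*

$$
D_k=4k-2+6(k-3)_++4(k-5)_+ .
$$

*Thus $D_2=6$, $D_3=10$, $D_4=20$, and $D_k=14k-40$ for $k\ge5$.*

Appendix D contains the proof and a site-independent tensor that attains this value.

## 5 Local conserved quantities of the open XYZ chain

For arbitrary fields $\vec\kappa$ and $\vec\kappa'$, consider

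$$
H^{\rm o}=\sum_{j=1}^{L-1}\sum_\alpha J_\alpha\sigma_j^\alpha\sigma_{j+1}^\alpha+\vec\kappa\cdot\vec\sigma_1+\vec\kappa'\cdot\vec\sigma_L .
$$

We keep the bulk quantities $Q_k$ defined by Eq. (8), and regard $u$, $c_\alpha$ and $f_\alpha$ as series in $s$.

### 5.1 Building blocks of the boundary term

Define

$$
K=I+\mathrm iu\sum_\alpha\frac{\kappa_\alpha}{c_\alpha}\sigma^\alpha,\qquad \dot K=\mathrm i\sum_\alpha\kappa_\alpha f_\alpha c_\beta c_\gamma\,\sigma^\alpha,
$$

$$
y_\alpha=\frac{\Delta_\beta\Delta_\gamma}{\Delta_\alpha^2+4u^2J_\alpha^2f_Xf_Yf_Z},\qquad \Delta_\alpha=f_\beta+f_\gamma-f_\alpha .
$$

The boundary vector consists of the 16 Pauli components of

$$
\Theta=\sum_{\mu,\nu}\Theta_{\mu\nu}\,\sigma^\mu\otimes\sigma^\nu=-\mathrm i\,\dot KK^{-1}\otimes I+\frac12\sum_\alpha J_\alpha\big(K\sigma^\alpha K^{-1}-y_\alpha\sigma^\alpha\big)\otimes\sigma^\alpha . \tag{12}
$$

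Add labels in $\{0,X,Y,Z\}$ by the rule $\sigma^\mu\sigma^\nu\propto\sigma^{\mu+\nu}$. Then Eq. (7) reads $g\,p\,g^{-1}=\sum_\rho v_{\mu+\nu,\rho}(u)\,(\sigma^\rho\otimes\sigma^\rho)\,p$, with

$$
v_{0,\rho}=\delta_{\rho,0},\qquad v_{\alpha,0}=c_\beta c_\gamma,\qquad v_{\alpha,\beta}=\mathrm iuJ_\beta c_\gamma,\qquad v_{\alpha,\alpha}=u^2J_\beta J_\gamma .
$$

With $\rho=\mu'+\nu+\nu'$, define the $16\times16$ local tensor

$$
\boldsymbol N_{\mu\nu,\mu'\nu'}=\tfrac12\mathrm{tr}(\sigma^{\mu'}\sigma^\rho\sigma^{\nu'}\sigma^\nu)\;v_{\mu+\nu+\nu',\rho}(u)\;v_{\nu,\nu'}(-u)\;\sigma^\rho\sigma^\mu . \tag{13}
$$

### 5.2 Explicit expression

The boundary term acts on the first $k-1$ sites:

$$
E_k(\vec\kappa)=[s^k]\ u^2\sum_{\mu,\nu}\Theta_{\mu\nu}\,(\boldsymbol N_1\boldsymbol N_2\cdots\boldsymbol N_{k-1})_{\mu\nu,00}. \tag{14}
$$

Let $\widetilde E_k$ be its image under the reflection $j\mapsto L+1-j$.

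**Theorem 5.** *For all couplings and boundary fields, and every even $k$ with $2\le k\le L$, the operator*

$$
Q_k^{\rm o}=Q_k^{[1,L]}+E_k(\vec\kappa)+\widetilde E_k(\vec\kappa')
$$

*commutes with $H^{\rm o}$. Moreover, $[Q_k^{\rm o},Q_{k'}^{\rm o}]=0$ for even $k,k'$ whenever $L\ge3(k+k')$.*

Appendix E contains the proof. The restriction to even $k$ is the one found in Ref. [9]. Recording the power of $s$ in the auxiliary index turns Eq. (14) into an MPO of bond dimension at most $16(k-1)$.

The first term is $E_2=\vec\kappa\cdot\vec\sigma_1$, so $Q_2^{\rm o}=H^{\rm o}$. For a free end, the expansion $y_\alpha=1-2u^2(J_\beta^2+J_\gamma^2)+O(u^4)$ gives

$$
E_4(\vec0)=\sum_\alpha J_\alpha(J_\beta^2+J_\gamma^2)\,\sigma_1^\alpha\sigma_2^\alpha .
$$

## 6 Conclusion

The MPO structure found for the XYZ chain in Ref. [11] follows from regularity of the Lax operator alone, and it is minimal for every full-rank interaction. For the Hubbard model it gives closed-form coefficients and the exact bond dimension. With a two-site boundary vector it also gives the conserved quantities of the open XYZ chain.

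We have not determined $D_k$ for general interactions of lower rank, and we do not claim that the boundary MPO (14) is minimal. The open Hubbard chain is a natural next case, although the argument of Appendix E uses the difference form and would need to be modified.

## Appendix A. Proof of Theorem 1

Conjugating Eq. (3) by the permutation gives

$$
\varrho\,x\,R_{aj}'=(\text{scalar}+w_j+\boldsymbol l_j\boldsymbol e_a)R_{aj},\qquad R_{aj}\,\boldsymbol e_a=(\boldsymbol r_j+\boldsymbol M_j\boldsymbol e_a)R_{aj}. \tag{15}
$$

The scalar contributes only to the scalar in Eq. (2), so we drop it. Cyclicity of the auxiliary trace gives

$$
\varrho\,x\,t'=\sum_j\mathrm{Tr}_a\big[R_{a,j+L-1}\cdots R_{a,j+1}\,(w_j+\boldsymbol l_j\boldsymbol e_a)\,R_{aj}\big].
$$

Each $R_{ai}$ is even, so it commutes with operators on the other physical sites. Move $R_{a,j+1},R_{a,j+2},\dots$ to the right in turn, using Eq. (15). The operator under the trace becomes

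$$
\Big(w_j+\sum_{m=1}^{L-1}\boldsymbol l_j\boldsymbol M_{j+1}\cdots\boldsymbol M_{j+m-1}\boldsymbol r_{j+m}+\boldsymbol l_j\boldsymbol M_{j+1}\cdots\boldsymbol M_{j+L-1}\boldsymbol e_a\Big)R_{a,j+L-1}\cdots R_{aj}.
$$

The last term in the parentheses is $O(x^L)$. The others do not act on the auxiliary space, and the trace multiplying them is $t(x)$. Multiply by $t(x)^{-1}$ on the right and take the coefficient of $x^{k-1}$ with $k\le L$. Since the $m$-th summand is $O(x^m)$, this gives Eq. (5).

Next, expand $\mathrm{Tr}_a[\Gamma_k^1\cdots\Gamma_k^L]$ over closed paths of block indices. The constant path gives $I+\epsilon\sum_jw_j^{(k-1)}$. Every other path increases strictly after leaving $0$ and pays a factor $\epsilon$ to return, so it makes exactly one excursion. The orders of the blocks along the excursion sum to $k-1$. The excursions therefore enumerate the remaining terms of Eq. (5).

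For fermions, an excursion that crosses the bond $(L,1)$ with an odd index has its two odd parts in reversed order. The supertrace cancels the resulting sign. ∎

## Appendix B. Proof of Theorem 2

### B.1 A formula for the Schmidt rank

Place the cut between sites $0$ and $1$. Let $\pi$ and $\pi'$ be non-identity strings to its left and right. For any $n$-component blocks that represent $Q_k$ as in Eq. (5), define vectors of scalar series by

$$
\begin{aligned}
\mathcal L(\pi)&=\text{coefficient of $\pi$ in }\ \boldsymbol l_0+\boldsymbol l_{-1}\boldsymbol M_0+\boldsymbol l_{-2}\boldsymbol M_{-1}\boldsymbol M_0+\cdots,\\
\mathcal R(\pi')&=\text{coefficient of $\pi'$ in }\ \boldsymbol r_1+\boldsymbol M_1\boldsymbol r_2+\boldsymbol M_1\boldsymbol M_2\boldsymbol r_3+\cdots.
\end{aligned}
$$

We regard them as elements of the complex vector space $\mathcal V=(\mathbb C[x]/x^k)^n$.

**Lemma 1.** *If $Q_k\ne0$ and the $\mathcal R(\pi')$ span $\mathcal V$, then $D_k=2+\dim\mathrm{span}\{\mathcal L(\pi)\}$. This number does not depend on $\varrho$.*

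*Proof.* The coefficient of $\pi\pi'$ in $Q_k$ is $[x^{k-1}]\,\mathcal L(\pi)\cdot\mathcal R(\pi')$. This pairing is nondegenerate on $\mathcal V$. The matrix of these coefficients therefore has rank $D'=\dim\mathrm{span}\{\mathcal L(\pi)\}$.

The full operator has the form

$$
A\otimes I+I\otimes A'+\sum_{i=1}^{D'}Y_i\otimes Y_i'.
$$

The $Y_i$ are independent, traceless and supported on the $k-1$ sites next to the cut. The operator $A$ contains a string that starts at the $k$-th site from the cut, and this string is unaffected by terms at the ends. Hence $I,A,Y_1,\dots,Y_{D'}$ are independent. The same holds on the right, so the Schmidt rank is $D'+2$.

Changing $\varrho$ multiplies all $\mathcal L(\pi)$ by one invertible series, which preserves $D'$. ∎

### B.2 Full-rank interactions

Here $n=d^2-1$, and Eq. (3) gives

$$
l_\beta^{(1)}=\varrho(0)j_\beta,\qquad M_{\alpha\beta}^{(1)}=[j_\beta,e_\alpha],\qquad r_\alpha^{(0)}=e_\alpha .
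$$

We claim that the $n$ entries $\Phi_\alpha^m$ of $\boldsymbol M_1^{(1)}\cdots\boldsymbol M_m^{(1)}\boldsymbol e_{m+1}$ are independent. This is clear for $m=0$. For $m\ge1$ and scalars $\zeta_\alpha$,

$$
\sum_\alpha\zeta_\alpha\Phi_\alpha^m=\sum_\beta\Big[j_\beta,\sum_\alpha\zeta_\alpha e_\alpha\Big]\otimes\Phi_\beta^{m-1}.
$$

If this vanishes, induction shows that $\sum_\alpha\zeta_\alpha e_\alpha$ commutes with every $j_\beta$. It is then a traceless scalar, so $\zeta=0$.

If $\pi'$ ends at site $m+1$, then $\mathcal R(\pi')$ equals $x^m$ times the coefficient of $\pi'$ in $\Phi^m$, up to higher orders. By the claim, these leading coefficients span $\mathbb C^n$ for each $m\ge0$. Hence the $\mathcal R(\pi')$ span $\mathcal V$.

On the left, let $\Psi_\beta^m$ be the entries of $\boldsymbol l_{1-m}^{(1)}\boldsymbol M_{2-m}^{(1)}\cdots\boldsymbol M_0^{(1)}$, with the first factor replaced by its traceless part. They are independent for $m=1$, by full rank. For $m\ge2$,

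$$
\sum_\beta\zeta_\beta\Psi_\beta^m=\sum_\alpha\Psi_\alpha^{m-1}\otimes\Big[\sum_\beta\zeta_\beta j_\beta,e_\alpha\Big].
$$

By induction this vanishes only if $\sum_\beta\zeta_\beta j_\beta$ is a scalar, which forces $\zeta=0$.

Strings starting at site $1-m$ thus supply all leading coefficients at order $x^m$, for each $m\ge1$. Since every $\mathcal L(\pi)$ is $O(x)$, their span is exactly $x\mathcal V$, of dimension $n(k-1)$. Lemma 1 completes the proof. ∎

## Appendix C. Proof of Theorem 3

### C.1 The gate and its integrability

In Majorana form, Shastry's gate is

$$
g_{12}=G_{12}(\lambda)\,e^{\eta\Omega_1},\qquad G_{12}(\lambda)=\prod_{a=1}^4\Big(\cos\frac\lambda2+T_1^a\sin\frac\lambda2\Big),
$$

where $x=\tan\lambda$ and $\sinh2\eta=\frac U2\sin2\lambda$. To make the conventions checkable, we verify Eq. (1), following Shastry's decorated star–triangle argument [18].

Let $(\mu,\bar\eta)$ be a second pair of parameters. Put

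$$
X=G_{12}(\lambda)G_{23}(\mu),\qquad Y=G_{12}(\mu)G_{23}(\lambda),\qquad G^\pm=G(\lambda\pm\mu).
$$

For anticommuting involutions $A$ and $A'$, direct expansion shows that

$$
(1+t_1A')(1+t_2A)(1+t_3A')=(1+t_3A)(1+t_2A')(1+t_1A)
$$

whenever $t_2(1-t_1t_3)=t_1+t_3$. This condition is the addition law of the tangent. Applying it to each flavor gives $G_{23}^-X=YG_{12}^-$.

Conjugation by $\Omega_1$ or $\Omega_2$ reverses the argument of $G_{12}$. Replacing $\mu$ by $-\mu$ therefore gives $G_{23}^+\Omega_3X\Omega_3=\Omega_1Y\Omega_1G_{12}^+$. Since $\Omega_1\Omega_2\Omega_3$ commutes with all factors, this is equivalent to $G_{23}^+\Omega_2X=Y\Omega_2G_{12}^+$.

Now take $\check R_{12}=G_{12}^-+\zeta\,G_{12}^+\Omega_1$ with a scalar $\zeta$. The two relations just derived reduce Eq. (1) to the two-site identity

$$
(G^-+\zeta\,\Omega_2G^+)\,e^{\eta\Omega_1+\bar\eta\Omega_2}=e^{\bar\eta\Omega_1+\eta\Omega_2}\,(G^-+\zeta\,G^+\Omega_1).
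$$

In the sector $\Omega_1\Omega_2=\pm1$, this reads

$$
\zeta\,(\Omega_2G^+-G^+\Omega_1)=\tanh(\eta\pm\bar\eta)\,(\Omega_2G^--G^-\Omega_1).
$$

Expand $G$ and use $\prod_aT_1^a=\Omega_1\Omega_2$. One finds that $\Omega_2G(\theta)-G(\theta)\Omega_1=\Omega_2[G(\theta)\mp G(-\theta)]$ equals $\Omega_2T_1\sin\theta$ in the upper sector and $2\Omega_2\cos\theta$ in the lower one. The conditions are therefore

$$
\zeta\sin(\lambda+\mu)=\tanh(\eta+\bar\eta)\sin(\lambda-\mu),\qquad \zeta\cos(\lambda+\mu)=\tanh(\eta-\bar\eta)\cos(\lambda-\mu).
$$

The second defines $\zeta$ as a series without constant term, so $\check R$ is invertible. The first is trivial for $U=0$, and otherwise follows from

$$
\frac{\tanh(\eta+\bar\eta)}{\tanh(\eta-\bar\eta)}=\frac{\sinh2\eta+\sinh2\bar\eta}{\sinh2\eta-\sinh2\bar\eta}=\frac{\sin2\lambda+\sin2\mu}{\sin2\lambda-\sin2\mu}=\frac{\tan(\lambda+\mu)}{\tan(\lambda-\mu)} .
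$$

Thus the gate is integrable.

### C.2 The building blocks

Put $c=\sqrt{1+x^2}$ and $e_B=c^{-|B|}\gamma^B$. Then $\sinh2\eta=Ux/c^2$ and $\cosh2\eta=C$. From $G\gamma_1^aG^{-1}=c\gamma_1^a-\mathrm ix\gamma_2^a$ we obtain

$$
G\,(e_B)_1\,G^{-1}=\sum_{B'\subseteq B}(-\mathrm ix)^{|B'|}\big(\gamma^B(\gamma^{B'})^{-1}\big)_1(e_{B'})_2 . \tag{16}
$$

Conjugation by $e^{\eta\Omega}$ fixes $e_B$ when $|B|$ is even. When $|B|$ is odd, it gives

$$
e^{2\eta\Omega}e_B=C\,e_B+S_{|B|}\,c^{-(4-|B|)}\,\Omega\gamma^B .
$$

Here $\Omega\gamma^B=\pm\gamma^{B^{\rm c}}$, with $B^{\rm c}$ the complement of $B$. Applying Eq. (16) to both terms yields $\boldsymbol M$ and $\boldsymbol r$ of Eq. (11). In particular, the full set is never reached from a proper subset.

The logarithmic derivative of the gate is

$$
x\,g'g^{-1}=\text{scalar}+\frac{x}{2c}T_1+\frac{Ux(1-x^2)}{2c^4C}\,g\,\Omega_1g^{-1}.
$$

By Eq. (16), $g\,\Omega_1g^{-1}=c^4\,\Xi+x^4\Omega_2$, where

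$$
\Xi=\sum_{|B|\le3}(-\mathrm ix)^{|B|}\big(\Omega(\gamma^B)^{-1}\big)_1(e_B)_2 .
$$

For a two-site operator $A$, let $\langle A\rangle$ be the sum over $j$ of $A_{j,j+1}$ conjugated successively by $g_{j+1,j+2},g_{j+2,j+3},\dots$. The generating function in Eq. (5) is $\langle\varrho\,x\,g'g^{-1}\rangle$, with the scalar omitted. Shifting $j$ gives $\langle\Omega_2\rangle=\langle g\,\Omega_1g^{-1}\rangle$, and hence

$$
\langle g\,\Omega_1g^{-1}\rangle=\frac{c^4}{1-x^4}\langle\Xi\rangle .
$$

With $\varrho=2c^2C$, the generating function becomes $\langle xcC\,T_1+Ux\,\Xi\rangle$. Reading off its components gives $w$ and $\boldsymbol l$ of Section 4.3.

### C.3 Extraction of the coefficients

Insert Eq. (11) into Eq. (5). Let $B_i$ be the successive auxiliary indices, and let $\chi_i$ record whether the term containing $\Omega$ is chosen at site $j+i$. The nonvanishing choices are exactly the words of Section 4.1, with $w$ corresponding to $\ell=0$. The weight of $\overline{\boldsymbol B}$ is

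$$
(-1)^{1-\chi_0}(-\mathrm ix)^N(Ux)^p\,C^q(1+x^2)^{q'} .
$$

Two binomial expansions give

$$
C^q(1+x^2)^{q'}=\sum_{m\ge0}\binom{q/2}{m}(Ux)^{2m}(1+x^2)^{q'-2m}=\sum_{n\ge0}F_n^{(q,q')}x^{2n}.
$$

Taking the coefficient of $x^{k-1}$ proves Eq. (9). For $k=2$ it gives $H$, and commutativity follows from Appendix C.1. ∎

## Appendix D. Proof of Theorem 4

We apply Lemma 1 to the blocks (11), so $n=14$. Let $\delta_B$ denote the unit vectors. Each $M_{BB'}$ is $O(x^{|B'|})$, and its marked term carries one further power of $x$.

**Right vectors.** Given $B$ and $m\ge0$, choose $b\in B$ and take $\pi'=\gamma_1^{B\setminus\{b\}}\gamma_{m+1}^b$. Every path producing $\pi'$ is $O(x^m)$. It has order exactly $m$ only if it has no marks and carries a singleton across each bond. Without marks, the initial index is the disjoint union of the sets appearing in $\pi'$, which is $B$. Hence

$$
\mathcal R(\pi')=\pm(-\mathrm ix)^m\delta_B+O(x^{m+1}),
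$$

and these vectors span $\mathcal V$.

**Upper bound.** Let $\Lambda\subset\mathcal V$ consist of the vectors whose $B$-component is divisible by $x^2$, $x^3$ or $x^5$ for $|B|=1,2,3$, respectively. Then

$$
\dim\Lambda=4(k-2)+6(k-3)_++4(k-5)_+ .
$$

The components of $\boldsymbol l$ have orders at least $1,3,4$ for $|B|=1,2,3$. Increasing $|B|$ requires a mark, so multiplication by $\boldsymbol M$ sends any vector with these orders into $\Lambda$. The coefficient of a string in $\boldsymbol l_0$ also lies in $\Lambda$, unless the string is one of the $\gamma_0^a$.

All $\mathcal L(\pi)$ therefore lie in the span of $\Lambda$ and the four vectors $\mathcal L(\gamma_0^a)=\mathrm ix\,\delta_{\{a\}}+O(x^2)$. These four are independent modulo $\Lambda$.

**Lower bound.** It remains to show that the $\mathcal L(\pi)$ span all of $\Lambda$. The entries of $\boldsymbol l$ are traceless, so a contributing path starts at the first nontrivial site of $\pi$. We use three families of strings, with $m\ge0$.

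1. The vector $\mathcal L(\gamma_{-m}^a)$ has only the components $\{a\}$ and $\{a\}^{\rm c}$, which we call $\phi_m$ and $\psi_m$. They satisfy
$$
\phi_{m+1}=-\mathrm ix\,(C\phi_m\pm S_3\psi_m),\qquad \psi_{m+1}=(-\mathrm ix)^3(\pm S_1\phi_m+C\psi_m).
$$
Since $U\ne0$, induction shows that their orders are exactly $m+1$ and $m+4$.

2. For $|B|\in\{1,2\}$, the vector $\mathcal L(\gamma_0^{B^{\rm c}})$ has only the component $B$, of order exactly $|B|+1$.

3. For $|B|\in\{1,2\}$ and $a\notin B$, put $B''=\{a\}^{\rm c}\setminus B$. The vector $\mathcal L(\gamma_{-m-1}^a\gamma_0^{B''})$ has only the component $B$. It equals $(-\mathrm ix)^{|B|}(\pm S_1\phi_m\pm C\psi_m)$, of order exactly $|B|+m+2$.

Families 2 and 3 span the part of $\Lambda$ with $|B|\le2$. We may therefore subtract $\phi_m\delta_{\{a\}}$ from the vectors of family 1 with $m\ge1$. What remains supplies every order from $5$ onward in the component $\{a\}^{\rm c}$. Lemma 1 now gives $D_k=2+4+\dim\Lambda$, which is the stated value. ∎

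To attain this value, start from Eq. (4) with the blocks (11). Keep only the states $(B,m)$ with $m\ge1,3,4$ for $|B|=1,2,3$, since the others are never reached. The states $(\{a\},1)$ and $(\{a\}^{\rm c},4)$ are entered only from the initial state, both by multiples of $\gamma^a$. For $k\ge5$ each such pair can be merged into one state. After the index $0$ is split, exactly $D_k$ states remain.

## Appendix E. Proof of Theorem 5

Both assertions are polynomial identities in the couplings and fields, so we may assume that the $J_\alpha$ are generic.

### E.1 The additive spectral parameter

The eight-vertex weights $a,b,c,d$ of $Pg(u)$ satisfy

$$
ab+cd=\mathrm i\sin\varphi_X,\qquad ab-cd=\mathrm i\sin\varphi_Y,\qquad a^2+b^2-c^2-d^2=2\mathrm i\sin\varphi_Z .
$$

The ratios of these three quantities do not depend on $u$. Baxter showed that the curve of weights with fixed ratios has a uniformizing parameter $z$, vanishing at the regular point, in which the Yang–Baxter equation has difference form [1]. Writing $g(z)$ for $g(u(z))$, with $u=z+O(z^2)$, we thus have

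$$
g_{12}(z')\,g_{23}(z)\,g_{12}(z-z')=g_{23}(z-z')\,g_{12}(z)\,g_{23}(z'). \tag{17}
$$

A dot denotes $\partial_z$. Put $h(z)=\dot gg^{-1}=g^{-1}\dot g$. Differentiating Eq. (17) in $z'$ at $z'=0$ gives

$$
h_{23}(z)-h_{12}(z)=g_{12}\,h_{23}(0)\,g_{12}^{-1}-g_{23}^{-1}\,h_{12}(0)\,g_{23}.
$$

Tracing over site 1 and using Eq. (7), we find

$$
h(z)=\frac{\mathrm i}{2}\sum_\alpha J_\alpha c_\beta c_\gamma\,\sigma^\alpha\otimes\sigma^\alpha,\qquad\text{that is,}\qquad \dot u=c_Xc_Yc_Z .
$$

Hence $u$ and $s$ are odd in $z$, and the matrix $\dot K$ of Section 5.1 is indeed $\partial_zK$.

The function $u^{-2}$ satisfies $(\partial_zu^{-2})^2=4\prod_\alpha(u^{-2}-J_\alpha^2)$, so it is a Weierstrass function $\wp(z)$ plus a constant. In terms of $\xi_\alpha=c_\alpha/u$, the duplication formula for $\wp$ [23] reads

$$
\xi_\alpha(2z)=\frac{\xi_\alpha^2\xi_\beta^2+\xi_\alpha^2\xi_\gamma^2-\xi_\beta^2\xi_\gamma^2}{2\,\xi_X\xi_Y\xi_Z}=\frac{c_Xc_Yc_Z}{2u}\,\Delta_\alpha .
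$$

Since $c_\beta c_\gamma=\xi_\beta\xi_\gamma/(\xi_\alpha^2+J_\alpha^2)$ at every argument, it follows that

$$
h(2z)=\frac{\mathrm i}{2}\sum_\alpha J_\alpha\,y_\alpha\,\sigma^\alpha\otimes\sigma^\alpha . \tag{18}
$$

### E.2 Exchange of two staircases

For $i=1,2$, define

$$
\mathcal U_i(z)=g_{L-1,L}(z)\cdots g_{i,i+1}(z),\qquad \mathcal Q_i(z)=\dot{\mathcal U}_i\,\mathcal U_i^{-1}.
$$

Write $A\simeq A'$ if, at each order in the spectral parameters, $A-A'$ is supported within an $L$-independent distance of site $L$. A gate can extend a support by one site only at the cost of a power of its spectral parameter. Hence $\simeq$ is preserved by conjugation with $\mathcal U_i^{\pm1}$ and $K_1$. It is also preserved by differentiation, and by commutators with sums of local terms.

Repeated use of Eq. (17) gives

$$
\mathcal U_1(z')\,\mathcal U_2(z)\,g_{12}(z-z')=A\,W(z,z'),\qquad W(z,z')=\mathcal U_1(z)\,\mathcal U_2(z'),
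$$

where $A$ is invertible and acts on the last two sites. Taking the logarithmic derivative in $z'$ yields

$$
\mathcal U_1(z)\,\mathcal Q_2(z')\,\mathcal U_1(z)^{-1}\simeq\mathcal Q_1(z')-W\,h_{12}(z-z')\,W^{-1}. \tag{19}
$$

The cases $z'=0$ and $z'=z$ are

$$
\mathcal U_1(z)^{-1}\mathcal Q_1(0)\,\mathcal U_1(z)\simeq\mathcal Q_2(0)+h_{12}(z), \tag{20}
$$

$$
\mathcal U_1(z)^{-1}\mathcal Q_1(z)\,\mathcal U_1(z)\simeq\mathcal Q_2(z)+\mathcal U_2(z)\,h_{12}(0)\,\mathcal U_2(z)^{-1}. \tag{21}
$$

### E.3 Conservation at the left end

We have $H^{\rm o}\simeq-2\mathrm i\,\mathcal Q_1(0)+\vec\kappa\cdot\vec\sigma_1$. Put

$$
p_\alpha=\kappa_\alpha/c_\alpha,\qquad \Sigma_\beta=\sum_{\alpha,\gamma}\varepsilon_{\alpha\beta\gamma}\,p_\alpha\sigma^\gamma,
$$

so that $K=I+\mathrm iu\,\vec p\cdot\vec\sigma$. Equations (7) and (20) give

$$
\mathcal U_1(\pm z)^{-1}H^{\rm o}\,\mathcal U_1(\pm z)\simeq c_Xc_Yc_Z\Big[\vec p\cdot\vec\sigma_1+\sum_\beta\frac{J_\beta}{c_\beta}(\sigma^\beta\mp u\Sigma_\beta)_1\,\sigma_2^\beta\Big]+\cdots,
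$$

where the omitted terms act trivially on site 1 and do not depend on the sign.

The Pauli algebra gives $[\sigma^\beta,K]=2u\Sigma_\beta$ and $\{\Sigma_\beta,K\}=2\Sigma_\beta$. Therefore

$$
(\sigma^\beta-u\Sigma_\beta)K=K(\sigma^\beta+u\Sigma_\beta).
$$

It follows that $\tau=\mathcal U_1(z)K_1\,\mathcal U_1(-z)^{-1}$ satisfies $\tau H^{\rm o}\tau^{-1}\simeq H^{\rm o}$. Differentiating, we obtain

$$
[\dot\tau\tau^{-1},H^{\rm o}]\simeq0. \tag{22}
$$

The product rule gives

$$
\dot\tau\tau^{-1}=\mathcal Q_1(z)+\mathcal U_1(z)\Big[\dot K_1K_1^{-1}+K_1\,\mathcal U_1(-z)^{-1}\mathcal Q_1(-z)\,\mathcal U_1(-z)\,K_1^{-1}\Big]\mathcal U_1(z)^{-1}.
$$

Apply Eq. (21) at $-z$, and then Eq. (19) at $z'=-z$. Since $K_1$ commutes with $\mathcal U_2$, we find, with $W=W(z,-z)$,

$$
\dot\tau\tau^{-1}\simeq\mathcal Q_1(z)+\mathcal Q_1(-z)+W\big[\dot K_1K_1^{-1}+K_1h_{12}(0)K_1^{-1}-h_{12}(2z)\big]W^{-1}.
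$$

By Eqs. (12) and (18), the bracket equals $\mathrm i\Theta$ on sites 1 and 2. Iterating Eq. (3) with the blocks (8) gives $\mathcal Q_1(z)\simeq\frac{\mathrm i}{2u^2}\sum_ks^kQ_k^{[1,L]}$. Hence

$$
-\mathrm iu^2\,\dot\tau\tau^{-1}\simeq\sum_{k\text{ even}}s^kQ_k^{[1,L]}+u^2\,W\Theta W^{-1}. \tag{23}
$$

Up to a gate at the right end, $W$ is a staircase of the three-site gates $g_{j,j+1}(z)\,g_{j+1,j+2}(-z)$. Applying Eq. (7) twice shows that conjugation by this gate acts as

$$
\sigma_j^\mu\sigma_{j+1}^\nu\ \longmapsto\ \sum_{\mu',\nu'}(\boldsymbol N_{\mu\nu,\mu'\nu'})_j\,\sigma_{j+1}^{\mu'}\sigma_{j+2}^{\nu'}.
$$

The coefficient of $s^m$ in $\Theta$ is supported on the first $m+1$ sites, and conjugation by each two-site gate preserves this property. Thus $[s^k]\,u^2W\Theta W^{-1}$ is supported on the first $k-1$ sites, and only the first $k-1$ three-site gates affect it. It is therefore the operator $E_k$ of Eq. (14). Equations (22) and (23) now give, for even $k$,

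$$
[Q_k^{[1,L]}+E_k(\vec\kappa),H^{\rm o}]\simeq0. \tag{24}
$$

### E.4 The finite chain

On the infinite line, $[Q_k,H]=0$ for the XYZ Hamiltonian $H$. Project this identity onto strings inside $[1,L]$. We obtain $[Q_k^{[1,L]},H^{[1,L]}]=A+\widetilde A$, where $A$ and $\widetilde A$ come from the bonds $(0,1)$ and $(L,L+1)$. Only strings of $Q_k$ that start at site $0$ contribute to $A$. So $A$ is supported on $[1,k-1]$ and does not depend on $L\ge k$.

For $L\ge k$, each boundary term commutes with the field at the opposite end. Hence $[Q_k^{\rm o},H^{\rm o}]=Y+\widetilde Y$, where

$$
Y=A+[Q_k^{[1,L]},\vec\kappa\cdot\vec\sigma_1]+[E_k,\,H^{[1,L]}+\vec\kappa\cdot\vec\sigma_1]
$$

and $\widetilde Y$ is the corresponding expression at the right end. The operator $Y$ is supported on $[1,k]$ and does not depend on $L\ge k$. Taking $L$ large in Eq. (24) shows that $Y=0$.

Reflecting a term of Eq. (5) with the blocks (8) produces one sign for each off-diagonal entry of $\boldsymbol M$. The number of such entries has the parity of $k$. Thus $Q_k$ is reflection symmetric for even $k$, and $\widetilde Y=0$ as well. This proves conservation.

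Finally, let $L\ge3(k+k')$ and consider $\mathcal C=[Q_k^{\rm o},Q_{k'}^{\rm o}]$. Each of its strings spans fewer than $k+k'$ sites. A string that acts outside the first and last $k+k'-1$ sites has the same coefficient as on the infinite line, namely zero. Hence $\mathcal C=\mathcal C_{\rm l}+\mathcal C_{\rm r}$, with traceless parts supported at the two ends.

Since $[\mathcal C,H^{\rm o}]=0$, and the commutators of the two parts are traceless with disjoint supports, each part commutes with $H^{\rm o}$. Suppose $\mathcal C_{\rm l}\ne0$, and let $j$ be the last site on which it acts nontrivially. The part of $[\mathcal C_{\rm l},H^{\rm o}]$ acting on site $j+1$ is

$$
\sum_\alpha J_\alpha[\mathcal C_{\rm l},\sigma_j^\alpha]\,\sigma_{j+1}^\alpha\ne0,
$$

a contradiction. The same argument applies to $\mathcal C_{\rm r}$, so $\mathcal C=0$. ∎
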